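\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{The cyclicity of the homology of $2$-dimensional hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be a random $2$-dimensional hypertree on $n$ vertices, chosen with probability proportional to $|H_1(T_n)|^2$. The group $H_1(T_n)$ typically has order $\exp(\Theta(n^2))$. We prove that its odd part is cyclic with probability tending to $0.9775\ldots$, the constant predicted by Cohen and Lenstra for class groups of imaginary quadratic fields. More generally, we find the joint limiting law of all the invariant factors of the odd part except the largest one.

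Earlier limit theorems describe the Sylow subgroup at one fixed prime. Here all odd primes, including exponentially large ones, are controlled simultaneously.
\end{abstract}

\section{Introduction}

A $2$-dimensional hypertree on $[n]=\{1,\dots,n\}$ is a simplicial complex with complete $1$-skeleton, exactly $\binom{n-1}{2}$ triangles and finite first homology group. We study the random hypertree $T_n$ with law
\[\nu_{n,2}(T)=n^{-\binom{n-2}{2}}|H_1(T)|^2.\]
Let $\Gamma_{n,p}$ be the Sylow $p$-subgroup of $H_1(T_n)$. The odd part of $H_1(T_n)$ is $\bigoplus_{p\ge3}\Gamma_{n,p}$. We show that this huge group is usually generated by a single element.

\begin{theorem}\label{thmMain}
We have
\[\lim_{n\to\infty}\PP(\text{the odd part of $H_1(T_n)$ is cyclic})=\prod_{p\ge 3}\left(\Big(1+\frac1{p^2-p}\Big)\prod_{i\ge2}(1-p^{-i})\right)=0.9775\ldots\]
\end{theorem}

We first explain where this statement comes from.

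Kalai's generalization of Cayley's formula \cite{Kalai} says that $\nu_{n,2}$ has total mass $1$. This measure is determinantal, see Lyons \cite{Lyons09}. M\'esz\'aros found its local weak limit \cite{Mlocal}, and later proved that $n^{-2}\log|H_1(T_n)|$ converges in probability to a positive constant \cite{Mgrowth}. So the size of the homology is understood, and one would like to know its structure.

The expected answer comes from number theory. Let $(Y_p)$ be independent random finite abelian $p$-groups with the Cohen--Lenstra distribution
\[\PP(Y_p\cong G)=\frac1{|\Aut(G)|}\prod_{i\ge1}(1-p^{-i}).\]
Cohen and Lenstra \cite{CL} proposed these as a model for the odd Sylow subgroups of class groups of imaginary quadratic fields. One of their motivations was the observation that the odd part of the class group is rarely non-cyclic. The constant in Theorem \ref{thmMain} is their prediction $\prod_{p\ge3}\PP(Y_p\text{ is cyclic})$.

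Following the experiments of Kahle, Lutz, Newman and Parsons \cite{KLNP}, Kahle and Newman \cite{KN} conjectured that $\Gamma_{n,p}$ converges in distribution to $Y_p$. The question is repeated in \cite[Section~6]{Mlocal}. M\'esz\'aros disproved the conjecture for $p=2$ \cite{M2}, and Jung recently proved it for each fixed odd prime \cite{Jung}.

Results for fixed primes say nothing about cyclicity, since almost all of the odd part lives at primes which grow with $n$, and which may be as large as $\exp(\Theta(n^2))$. For cokernels of matrices with independent entries, fixed primes were treated by Wood \cite{Wood}, and the passage to all primes is due to Nguyen and Wood \cite{NW}. Their theorem needs polynomially many non-zero entries in each column. The presentation matrix of $H_1(T_n)$ has at most three, and its columns are dependent. For other models of bounded degree, such as sandpile groups of random regular graphs \cite{Msand}, the limit theorems that we know of concern finitely many primes.

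Our main estimate is the following.

\begin{theorem}\label{thmLarge}
There is a constant $C$ such that for every $M\ge2$,
\[\limsup_{n\to\infty}\ \PP(\Gamma_{n,p}\text{ is not cyclic for some prime }p>M)\le \frac CM.\]
\end{theorem}

We also need the asymptotic independence of different primes. For a single prime, the next statement is Jung's theorem. Our proof is different, and does not use the moment method.

\begin{theorem}\label{thmSmall}
For every finite set $\mathcal P$ of odd primes, $(\Gamma_{n,p})_{p\in\mathcal P}$ converges in distribution to $(Y_p)_{p\in\mathcal P}$.
\end{theorem}

Applying Theorem \ref{thmSmall} to the odd primes up to $M$, applying Theorem \ref{thmLarge} to the rest, and letting $M\to\infty$, we get a general form of Theorem \ref{thmMain}.

\begin{theorem}\label{thmGeneral}
For each odd prime $p$, let $\mathcal A_p$ be a set of isomorphism classes of finite abelian $p$-groups. Assume that $\mathcal A_p$ contains every cyclic $p$-group, including the trivial one, for all but finitely many $p$. Then
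\[\lim_{n\to\infty}\PP(\Gamma_{n,p}\in\mathcal A_p\text{ for all odd }p)=\prod_{p\ge3}\PP(Y_p\in\mathcal A_p).\]
\end{theorem}

In particular, the quotient of the odd part by a cyclic subgroup of maximal order converges in distribution to a finite random group.

Let us outline the proof of Theorem \ref{thmLarge}. Remove one relation from the presentation of $H_1(T_n)$. The torsion of what remains has at most $n^2$ prime divisors, and only these can give a non-cyclic Sylow subgroup. It is then enough to show that the resampled relation is redundant modulo such a prime $p$ with probability $O(p^{-2}+n^{-3})$. This use of a short list of primes is taken from \cite{NW}. One triangle has too little randomness for us to prove such a bound. Instead, we resample a \emph{strip}: a long chain of triangles glued along edges of degree two. A strip imposes only one relation, but this relation behaves like the endpoint of a random walk. In Section \ref{secStrips}, we show that removing random strips has almost the same effect as removing random triangles. Together with the absence of small cycles and cocycles (Section \ref{secSmall}), this lets us run the swapping argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, see also Maples \cite{Maples}, for all odd primes at once.

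\section{Preliminaries}

\subsection{Notation and known results}

We write $T=T_n$ and $N=\binom{n-1}2$, and we identify a complex with its set of triangles. We always assume that $n$ is large. ``With high probability'' means with probability tending to $1$. Unless other dependencies are indicated, $c$ and $C$ are positive absolute constants, which may change from line to line. For a chain $z$, the size of its support is $|z|$. An oriented simplex with a repeated vertex is zero.

Let $Z\cong\ZZ^N$ be the group of integral $1$-cycles of the complete graph on $[n]$. For a set $S$ of triangles, let $\langle S\rangle\le Z$ be generated by their boundaries, so $H_1(S)=Z/\langle S\rangle$. We put $B_p(S)=\langle S\rangle+pZ$. Let $X_p(S)$ be the dimension of the space of $2$-cycles over $\FF_p$ supported on $S$. Then
\[[Z:B_p(S)]=p^{N-|S|+X_p(S)}.\]
Thus, $\Gamma_{n,p}$ is cyclic if and only if $X_p(T)\le1$. Adding a list $w$ of elements of $Z$ to the generators gives $\langle S,w\rangle$ and $B_p(S,w)$. If there are $N$ generators altogether, $\det(S,w)$ is their determinant in a basis of $Z$. Let $T^{(m)}$ be obtained from $T$ by deleting $m$ uniformly chosen triangles.

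Let $I$ be the boundary matrix from triangles to edges. Its submatrix with columns $F$ is $I[F]$, and its submatrix with rows $R$ and columns $F$ is $I[R,F]$. By Hadamard's inequality, a non-zero minor of $I$ is at most $3^{N/2}$ in absolute value, so it has at most $N$ prime divisors. The set $T$ is determinantal with kernel $\frac1nI^TI$, see \cite[Section 2]{Mlocal}. Hence
\begin{equation}\label{eqContain}
\PP(F\subset T)=n^{-|F|}\det\big(I[F]^TI[F]\big)\le(3/n)^{|F|}.
\end{equation}
We use the basic properties of determinantal measures from \cite{Lyons03}, and the following three results.

\begin{lemma}[Pemantle and Peres \cite{PemPer}]\label{conc}
If a function $h$ on sets of triangles changes by at most $1$ when a triangle is added or removed, then $\PP(|h(T)-\EE h(T)|\ge a)\le2\exp(-a^2/(8N))$.
\end{lemma}

\begin{lemma}[M\'esz\'aros \cite{Mdense}, see also {\cite[Proposition 2.3]{Jung}}]\label{apriori}
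For a fixed odd prime $p$, we have $\EE\, p^{X_p(T)}=\exp(o(n^2))$.
\end{lemma}

\begin{lemma}[M\'esz\'aros {\cite[Theorem 1(a)]{Msmall}}]\label{tiny}
With high probability, for all odd primes $p$, the support of every non-zero $\FF_p$-valued $1$-cocycle of $T$ covers at least $c\log n$ vertices.
\end{lemma}

\subsection{Two determinant computations}

We put $\theta=e^{-2}$. The first lemma is a variant of the local formulas in \cite{Mlocal}.

\begin{lemma}\label{local}
Fix a set $F$ of triangles with linearly independent boundaries, and a set $R$ of edges of these triangles. The probability that $F\subset T$ and no other triangle of $T$ contains an edge of $R$ is
\[\Big(\theta^{|R|}\sum_{U\supset R,\ |U|=|F|}(\det I[U,F])^2+o(1)\Big)n^{-|F|}.\]
\end{lemma}
\begin{proof}
Let $Q$ be the orthogonal projection to the column space of $I[F]$. Given $F\subset T$, the set $T\setminus F$ is determinantal with kernel $\frac1nI^T(\Id-Q)I$. The boundedly many triangles spanned by vertices of $F$ contribute $O(1/n)$ to the conditional probability. The other relevant triangles have the form $e\cup\{v\}$, where $e\in R$ and $v$ is one of the $n'=n-O(1)$ remaining vertices. With suitable orientations, the kernel on them is
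\[\tfrac1n(\Id-Q[R,R])\otimes J+\tfrac1nG\otimes\Id,\]
where $J$ is the $n'\times n'$ all-one matrix and $G(e,e')=\langle\partial e,\partial e'\rangle$. As $\Tr G=2|R|$, they are all absent with probability
\[\det\big(Q[R,R]+O(1/n)\big)\det(\Id-G/n)^{n'-1}=\theta^{|R|}\det Q[R,R]+o(1).\]
Finally, $\det Q[R,R]$ is the probability that the determinantal process of $Q$ contains $R$. This is the sum in the lemma divided by $\det(I[F]^TI[F])$. Now use \eqref{eqContain}.
\end{proof}

For a set $D$ of triangles, let $\deg_D(e)$ be the number of its members containing the edge $e$. The argument for the next inequality also appears in \cite[Section 4.2]{Jung}.

\begin{lemma}\label{avoid}
Let $D$ be a set of triangles, and let $R$ be a graph with maximum degree at most $n/4$. Then
\[\PP(T\cap D=\emptyset)\le e^{8|R|/n}\prod_{e\notin R}\Big(1-\frac{\deg_D(e)}n\Big)\cdot n^{-|R|}\sum_{F\cap D=\emptyset,\ |F|=|R|}(\det I[R,F])^2.\]
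\end{lemma}
\begin{proof}
Let $\Delta=\frac1nI[D^c]I[D^c]^T$ and $K=\Id-\frac1nII^T$. Then $K$ is the projection to the orthogonal complement of the cycle space, and $K(e,e')=\frac1n\langle\partial e,\partial e'\rangle$. The probability in question is $\det(\Id-\frac1nI[D]I[D]^T)=\det(\Delta+K)$.

Write $K=EE^T$, where $E$ has orthonormal columns, and $\Delta=MM^T$, where $M$ has $N$ columns, all in the cycle space. Let $\Pi$ be the coordinate projection to the complement of $R$. Then
\[\det(\Delta+\Pi K\Pi)=\det[M,\Pi E]^2=\det(\Delta+K)\det(E^T\Pi E)^2.\]
The matrix $K[R,R]$ has trace $2|R|/n$ and absolute row sums at most $1/2$. Therefore $\det(E^T\Pi E)=\det(\Id-K[R,R])\ge e^{-4|R|/n}$. By the Fischer and Hadamard inequalities, $\det(\Delta+\Pi K\Pi)$ is at most $\det\Delta[R,R]$ times the product of the diagonal entries outside $R$. Expand $\det\Delta[R,R]$ by the Cauchy--Binet formula.
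\end{proof}

\subsection{Random quadrilaterals}

The quadrilateral $(v_1,v_2,v_3,v_4)$ is the cycle $[v_1,v_2]+[v_2,v_3]+[v_3,v_4]+[v_4,v_1]$. Let $\xi^{(\ell)}$ be the sum of $\ell$ quadrilaterals whose $4\ell$ vertices are independent and uniform in $[n]$. For a character $\chi$ of $Z$, we define
\[b(\chi)=\EE\chi(\xi^{(1)})\qquad\text{and}\qquad\|\chi\|=\PP(\chi(\xi^{(1)})\ne1).\]
Extend $\chi$ to all $1$-chains, and put $\phi(u,v)=\chi([u,v])$. The matrix $\phi$ is Hermitian and $b(\chi)=\Tr(\phi/n)^4$. So $0\le b(\chi)\le 1$, and $\phi$ has operator norm at most $n\,b(\chi)^{1/4}$. For a subgroup $B\le Z$ of finite index, let
\[\rho_\ell(B)=\PP(\xi^{(\ell)}\in B)=\frac1{[Z:B]}\sum_{\chi|_B=1}b(\chi)^\ell.\]

The \emph{weight} $\wt(\varphi)$ of a homomorphism $\varphi$ from $Z$ to an abelian group is the smallest number of edges in the support of a $1$-cochain representing it. Let $D_\varphi$ be the set of triangles on whose boundary $\varphi$ is non-trivial. For each vertex $v$, the cochain $(x,y)\mapsto\varphi(\partial[v,x,y])$ represents $\varphi$. Therefore
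\begin{equation}\label{eqWeight}
\tfrac n3\wt(\varphi)\le|D_\varphi|\le n\wt(\varphi).
\end{equation}
The quadrilaterals $(v,x,y,z)$, $(v,y,z,x)$ and $(v,z,x,y)$ add up to $2\partial[x,y,z]$. So if $\chi$ has odd order, then $3\|\chi\|\ge6|D_\chi|/n^3$, and
\begin{equation}\label{eqNorm}
\|\chi\|\ge\frac{2\wt(\chi)}{3n^2}.
\end{equation}

The next lemma is a form of the argument of Hal\'asz \cite{Halasz}, compare \cite{KKS,Maples}.

\begin{lemma}\label{halasz}
Given $0<\alpha\le1/2$, $K\ge 1$ and $j\ge1$, the following holds for all $\ell\ge\ell_0(\alpha,K,j)$. If every non-trivial character of $Z/B$ satisfies $\|\chi\|\ge\alpha$, then
\[\rho_\ell(B)\le[Z:B]^{-1}+\rho_j(B)/K.\]
\end{lemma}
\begin{proof}
Let $s=\lceil2K\rceil$, and let $\Sigma(t)$ be the set of characters of $Z/B$ with $1-b(\chi)\le t$. Since $1-b(\chi)=\frac12\EE|1-\chi(\xi^{(1)})|^2$, the $s$-fold product set of $\Sigma(t)$ lies in $\Sigma(s^2t)$. The average of $1-b$ over the group generated by $\chi$ is $\|\chi\|$. So if $s^2t<\alpha$, this product set contains no non-trivial subgroup, and has trivial stabilizer. Kneser's theorem \cite[Chapter 5]{TV} then gives $|\Sigma(s^2t)|-1\ge s(|\Sigma(t)|-1)$.

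List the values of $1-b$ on the non-trivial characters as $t_1\le t_2\le\dots$. If $s^2t_i<\alpha$, we have just seen that $t_{si}$ exists and $t_{si}\le s^2t_i$. Thus $(1-t_i)^\ell\le(1-t_{si})^j$ for $\ell\ge2s^2j$, and these terms add up to at most $\frac1s\sum_i(1-t_i)^j$. If $s^2t_i\ge\alpha$, then $(1-t_i)^\ell\le\frac1s(1-t_i)^j$ for large $\ell$. Adding the two bounds proves the lemma.
\end{proof}

\section{Small cycles and small cocycles}\label{secSmall}

\subsection{Cycles}

A set of triangles is \emph{closed} if no edge lies in exactly one of its members. The support of a $2$-cycle over any field is closed. Estimates like the following go back to \cite{ALLM}. The count through leaves is also used in \cite[Lemma 4.1]{Jung}.

\begin{lemma}\label{cycles}
There are constants $0<\delta,c_0<1$ with the following properties.
\begin{enumerate}[(a)]
\item With high probability, every closed set $K$ with $|K|\le\delta n^2$ has $|K\setminus T|\ge\min(c_0|K|,\log^2n)$.
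\item Let $U_1$ be the size of the union of all closed sets $K\subset T$ with $|K|\le\delta n^2$. Then $\PP(U_1\ge t)\le2e^{-\delta t}$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two triangles are adjacent if they share an edge. Let $K$ be a connected closed set of $t\le n^2$ triangles. Its adjacency graph has minimum degree at least $3$, so it has a spanning tree with at least $t/4$ leaves \cite{KW}. Let each triangle name one neighbor across each of its edges. The graph of named pairs is $7$-colorable. So there are $s=\lceil t/28\rceil$ leaves none of which names another. After removing them, we have a connected set which still covers all the edges of $K$. There are at most $n^3(3en)^{t-s-1}$ choices for this set. Its edges span at most $(3t)^{3/2}$ triangles, so there are at most $(C\sqrt t)^s$ choices for the removed leaves. Hence the number of choices for $K$ is at most
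\begin{equation}\label{eqCores}
n^2(Cn)^t(t/n^2)^{t/56}.
\end{equation}

If such a $K$ is contained in a hypertree and has $v$ vertices and $e$ edges, then $t\le e-v+1$ and $e\le3t/2$. So $v\le t/2+1<t$. By \eqref{eqContain}, for any fixed $t$, the expected number of such $K\subset T$ is $O(1/n)$.

For (a), it is enough to consider connected sets. Take $c_0=1/500$. The sizes $t\le500$ were just treated. For larger $t$, the expected number of counterexamples is at most
\[n^{2+\min(c_0t,\log^2n)}\big(C(t/n^2)^{1/56}\big)^t.\]
Summing separately over $500<t\le n$ and $n<t\le\delta n^2$ gives $o(1)$ if $\delta$ is small.

For (b), the same estimates show that the sum of $e^{|K|}\PP(K\subset T)$ over non-empty connected closed sets with $|K|\le2\delta n^2$ is $o(1)$, even when each non-zero probability is replaced by $(3/n)^{|K|}$. Decomposing into components, the sum over all closed sets with $|K|\le2\delta n^2$ is at most $2$. If $U_1\ge t$, then $t\le n^2$, and taking unions one set at a time we find a closed $K\subset T$ with $\delta t\le|K|\le2\delta n^2$. Now apply Markov's inequality.
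\end{proof}

By \eqref{eqContain}, with high probability every edge lies in at most $\log n$ triangles of $T$. We call $T$ \emph{tame} if it has this property and the property in Lemma \ref{cycles}(a). A \emph{relation} modulo $p$ for $\xi_1,\dots,\xi_h\in Z$ is a pair $(z,a)$, where $z$ is an $\FF_p$-chain on $T$, $a\in\FF_p^h$ and $\partial z=\sum a_i\xi_i$.

\begin{lemma}\label{relations}
Let $T$ be tame, let $\rho_7(B)\ge n^{-3}$, and let $h\le\lceil\log n\rceil$. Let $\xi_1,\dots,\xi_h$ be independent copies of $\xi^{(7)}$ conditioned to lie in $B$. With probability $1-o(1)$, uniformly in $T$ and $B$, every non-zero relation modulo any prime has $|z|\ge\delta n^2/2$.
\end{lemma}
\begin{proof}
Let $d=\lceil100/c_0\rceil$. Call one of the quadrilaterals $(v_1,v_2,v_3,v_4)$ \emph{remote} if $v_2$ occurs only once among all the $28h$ vertices, and the distance of $v_1$ and $v_3$ in the link of $v_2$ in $T$ exceeds $d$.

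Fix the vertices of all $\xi_j$ with $j\ne i$, and reveal the $28$ vertices of an unconditioned $\xi_i$ in order. Call a step exceptional if it repeats a known vertex, or if it produces a $v_3$ within distance $d$ of $v_1$ in the link of $v_2$. Each step is exceptional with conditional probability at most $n^{-0.9}$. Each exceptional step spoils at most two quadrilaterals of $\xi_i$. So the probability that none of the seven is remote is $O(n^{-3.6})$, and after conditioning it is $O(n^{-0.6})$. Thus we may assume that each $\xi_i$ has a remote quadrilateral.

Consider a non-zero relation with $|z|<\delta n^2/2$, in which $s$ of the $a_i$ are non-zero. Filling each quadrilateral by two triangles turns $z$ into a cycle with at most $14s$ triangles outside $T$. Tameness gives $|z|\le14s+14s/c_0$. In particular, $s>0$. If $a_i\ne0$ and $(v_1,v_2,v_3,v_4)$ is remote in $\xi_i$, then the link of $z$ at $v_2$ is a $1$-chain with boundary $\pm a_i(v_3-v_1)$. So more than $d$ triangles of $z$ contain $v_2$. This gives $|z|>sd/3$, a contradiction.
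\end{proof}

\subsection{Cocycles}

For a fixed coefficient group of odd order, cocycles of small weight are estimated in \cite[Lemma~3.3]{Jung}. We need a bound which covers all coefficient groups at once.

\begin{proposition}\label{cocycles}
There is a constant $0<\eps_0<1$ with the following property. Let $U_2$ be the largest number not exceeding $\eps_0n^2$ which is the weight of a homomorphism from $H_1(T)$ to some abelian group. Then $\PP(U_2\ge t)\le Ce^{-t/100}$ for all $t$.
\end{proposition}

We start with a counting lemma. Put $\beta=10^{-4}$ and $\eta=\beta^2$.

\begin{lemma}\label{clusters}
Let $V\subset[n]$ with $|V|\ge(1-\eta)n$. Let $\mathcal O$ be a set of triangles, called roots, each having exactly two vertices in $V$. Call $(R,F)$ admissible if $R$ is a graph on $V$ with maximum degree at most $\eta n$, $F$ is a set of $|R|$ triangles, $\det I[R,F]\ne0$, and each member of $F$ is a root or has at least two edges in $R$. Then
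\[\sum_{(R,F)\text{ admissible}}\big(e^{-1.8}/n\big)^{|R|}(\det I[R,F])^2\le\exp\Big(\frac{|\mathcal O|}{2n}+C\Big).\]
\end{lemma}
\begin{proof}
The components of the incidence graph of an admissible pair are admissible, and the summand is multiplicative. So it is enough to bound the sum over non-empty connected pairs by $|\mathcal O|/(2n)+C$.

We explore a connected pair with $|R|=t$. If $F$ contains a root, we begin by revealing one root and its edge in $R$. Otherwise, we begin by revealing one edge of $R$. In each of the following $t$ steps, we take the first revealed edge which is not yet processed. We reveal the remaining triangles of $F$ through it, together with their edges in $R$. Let $j(\sigma)$ be the number of edges first revealed with the triangle $\sigma$. Call $\sigma$ \emph{plain} if it is the initial root, or if it has exactly two edges in $R$ and $j(\sigma)=1$.

The plain triangles other than the initial root form the edges of a forest on the set $R$. Contract this forest by row operations. This preserves $|\det I[R,F]|$ and does not increase the $\ell^1$-norm of any remaining column. Hence $|\det I[R,F]|\le3^u$, where $u$ is the number of triangles which are not plain.

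Give weight $1/(2n)$ to a plain triangle, and weight $9\cdot2^{-j(\sigma)}\beta^{j(\sigma)-1}/n$ to any other. Since $\sum j(\sigma)$ is $t$ or $t-1$, the product of the weights is at least $(2n)^{-t}(\det I[R,F])^2$.

An \emph{option} in a step is a triangle through the current edge, together with a choice of its new edges. The plain options have total weight at most $1$. The options with $j=2$ have total weight at most $3\beta$. Any other option is a root or contains a second revealed edge. There are at most $3\eta n$ such triangles, with at most two options each, so their total weight is at most $54\eta/\beta$. The sum is less than $1.01$. The outcome of a step is a set of options, so the possible outcomes have total weight at most $e^{1.01}$. After dividing by $e^{1.01}$, we can regard these weights as transition probabilities of total mass at most $1$. It follows that
\[\sum_{\text{connected pairs with a root}}(2n)^{-t}e^{-1.01t}(\det I[R,F])^2\le\frac{|\mathcal O|}{2n}.\]

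Now fix $t$, and consider connected pairs without a root. Then $R$ is a connected graph covering all the vertices of $F$. It is not a tree, because orienting a tree from one color class to the other would give a vector annihilating $I[R,F]$. So it has at most $t$ vertices. Thus at least two triangles of $F$ bring no new vertex when they are revealed. Multiply the weight of every such triangle by $\max(1,\beta^2n/t)$. In a step there are at most $t$ such triangles, with at most four options each. So the total weight of the options grows by at most $36\beta<0.01$. We get
\[\sum_{\substack{\text{connected pairs without a root}\\|R|=t}}(2n)^{-t}e^{-1.02t}(\det I[R,F])^2\le n^2\Big(\frac t{\beta^2n}\Big)^2.\]
Since $e^{-1.8}\le\frac12e^{-1.02}e^{-0.08}$ and $\sum_t t^2e^{-0.08t}<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cocycles}]
Choose an integer $q$ and constants $\eta',\eps_0$ with $\eta\gg1/q\gg\eta'\gg\eps_0$. Let $f$ be a $1$-cocycle of $T$ which has minimal support in its class, and whose support has $u\le\eps_0n^2$ edges. We extract from $f$ a combinatorial witness which does not refer to the coefficient group.

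Let $W$ be the set of vertices $x$ whose degree $d_x$ in the support exceeds $\eta n$. Then $|W|\le\eta'n$. Let $V=[n]\setminus W$, and let $R$ be the restriction of the support to $V$. For $x\in W$, partition $V$ into the level sets of $f(x,\cdot)$. Keep merging two classes of size at most $n/q$ while this is possible. We get a coloring of $V$ with at most $q+1$ colors, in which every class larger than $2n/q$ is a level set. Since $f$ is a cocycle, $T$ avoids the set $D$ of the following triangles:
\begin{enumerate}[(i)]
\item triangles in $V$ with exactly one edge in $R$;
\item triangles $xyz$ with $x\in W$ and $yz\notin R$, where $y,z\in V$ have different colors for $x$;
\item triangles $xyz$ with $x\in W$ and $yz\in R$, where $y,z$ lie in the same class for $x$, and this class is larger than $2n/q$.
\end{enumerate}

Let $n\Lambda$ be the number of bichromatic pairs, summed over $x\in W$. By minimality, $0$ is a most frequent value of $f(x,\cdot)$. So each class misses at least $d_x/2-\eta'n$ vertices of $V$, and $x$ has at least $nd_x/5$ bichromatic pairs. Therefore
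\begin{equation}\label{eqLambda}
\Lambda\ge\eta n|W|/5
\end{equation}
and $u\le|R|+5\Lambda$. A \emph{witness} consists of a set $W$ with $|W|\le\eta'n$, colorings satisfying \eqref{eqLambda}, and a graph $R$ on $V$ with at most $\eps_0n^2$ edges and maximum degree at most $\eta n$. It is enough to prove that
\begin{equation}\label{eqWitness}
\sum_{\text{witnesses}}e^{(|R|+5\Lambda)/100}\,\PP(T\cap D=\emptyset)\le C.
\end{equation}

We apply Lemma \ref{avoid}. By (i) and (ii), the sum of $\deg_D(e)$ over the edges $e\notin R$ inside $V$ is at least
\[2|R|(n-2-|W|-2\eta n)+n\Lambda-|R||W|\ge n(1.9|R|+\Lambda).\]
So these edges contribute a factor of at most $e^{-1.9|R|-\Lambda}$.

For $x\in W$ and $y\in V$, let $n_{xy}$ be the size of the class of $y$ for $x$, and put $\pi_{xy}=n_{xy}/n+2\eta'$. By (ii), the edge $xy$ contributes at most $\pi_{xy}$ if $y$ has degree at most $\eta'n$ in $R$. There are at most $2\eps_0n/\eta'$ other vertices $y$, and for them we use $1\le\pi_{xy}/\eta'$. So the edges between $W$ and $V$ contribute at most $e^{\eta'n|W|}\prod_{x,y}\pi_{xy}$.

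Fix $W$ and the colorings. Let $\mathcal O$ consist of the triangles $xyz$, with $x\in W$ and $y,z\in V$, for which $y,z$ have different colors or lie in a class of size at most $2n/q$. Then $|\mathcal O|\le n\Lambda+|W|n^2/q$. By (i) and (iii), every pair $(R,F)$ giving a non-zero term in Lemma \ref{avoid} is admissible. By Lemma \ref{clusters} and \eqref{eqLambda}, the sum over $R$ in \eqref{eqWitness} is at most
\[C\exp\big((-0.09\eta+1/q+\eta')n|W|\big)\prod_{x,y}\pi_{xy}.\]
For one $x$ and prescribed class sizes $n_1,\dots,n_{q+1}$, the sum of $\prod_y\pi_{xy}$ over the colorings is at most $\big(\sum_i(n_i/n+2\eta')\big)^{|V|}\le e^{2(q+1)\eta'n}$. There are at most $(n+1)^{q+1}$ lists of sizes. So the left side of \eqref{eqWitness} is at most $C\sum_We^{-0.05\eta n|W|}$, which is bounded.
\end{proof}

We put $\alpha=\eps_0/3$. Proposition \ref{cocycles} and Lemma \ref{tiny} show that with high probability, every character of $H_1(T)$ of odd prime order has weight more than $\eps_0n^2$. We also have $\|\chi\|\ge\|\chi^j\|$ for all $j$. So by \eqref{eqNorm}, with high probability,
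\begin{equation}\label{eqSpread}
\|\chi\|\ge\alpha\text{ for every non-trivial character $\chi$ of $H_1(T)$ of odd order.}
\end{equation}

\section{Resampling strips}\label{secStrips}

\subsection{Strips and surgery}

Fix an integer $L\ge3$. A sequence of vertices $x=(x_0,\dots,x_{L+1})$ has the $L$ triangles $x_{i-1}x_ix_{i+1}$, where $1\le i\le L$, and the $L-1$ \emph{inner edges} $x_ix_{i+1}$, where $1\le i<L$. We define
\[w(x)=\sum_{i=1}^L(-1)^i\partial[x_{i-1},x_i,x_{i+1}]\in Z.\]
The inner edges cancel in this sum. What remains is a signed sum of $L+2$ edges, indexed by the \emph{boundary pairs} $\{0,1\}$, $\{L,L+1\}$ and $\{i-1,i+1\}$ for $1\le i\le L$.

We call $x$ a \emph{strip} of $T$ if its vertices are distinct, its triangles are in $T$, and no other triangle of $T$ contains one of its inner edges. A strip is determined by one of its ordered triangles and the position of that triangle. So a triangle lies in at most $6L$ strips, and an edge is an inner edge of at most $6L$ strips. An edge is \emph{free} in a complex if it lies in exactly one triangle.

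Let $x^1,\dots,x^m$ be vertex disjoint strips of $T$, where $m\le\log^4n$. A \emph{surgery} deletes their triangles, and then adds, for each inner edge, one triangle through it whose third vertex is outside all the strips. The result is a set $S^*$ of $N-m$ triangles in which the inner edges are free. We also record $w^*=(w(x^1),\dots,w(x^m))$. Note that $S^*$ and the strips determine $T$.

\begin{lemma}\label{surgery}
There is an automorphism $\Psi$ of $Z$ which fixes every cycle avoiding the inner edges, and maps $\langle T\rangle$ onto $\langle S^*,w^*\rangle$. For every character $\chi$, the values of $b$ at $\chi$ and $\chi\circ\Psi$ differ by at most $1/n$, and so do the values of $\|\cdot\|$. For fixed $j$, uniformly in $p$,
\begin{equation}\label{eqRho}
\rho_j(B_p(S^*,w^*))\le2\rho_j(B_p(T))+O(n^{-j}),
\end{equation}
and the same holds with the two subgroups exchanged.
\end{lemma}
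\begin{proof}
Let $Z'$ be the group of cycles avoiding the inner edges. Consider the boundaries of the first $L-1$ triangles of each strip, and the boundaries of the added triangles. On the inner edges, either family gives a triangular matrix with diagonal entries $\pm1$. So either family is a basis of a complement of $Z'$. Let $\Psi$ fix $Z'$ and map the first family to the second. The group $\langle T\rangle$ is generated by the first family, by $w^*$, and by the untouched triangles. This proves the first claim.

A random quadrilateral uses an inner edge with probability $O(m/n^2)$, which proves the second claim. For the last one, use $(b+1/n)^j\le2b^j+O(n^{-j})$ in the Fourier formula for $\rho_j$.
\end{proof}

The next proposition is our main tool. It says that $S^*$ is distributed almost like $T^{(m)}$, while the missing relations are as well spread as sums of many random quadrilaterals.

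\begin{proposition}\label{compare}
For every $\ell\ge1$ there is an $L=L(\ell)$ with the following property. For every $\eps>0$ there are $c=c(\ell,\eps)>0$ and a set $\mathcal G$ of hypertrees with $\PP(T\notin\mathcal G)\le e^{-cn^2}$. For $1\le m\le\log^4n$, we can perform a random surgery with $m$ strips on each $T\in\mathcal G$, and we can assign a probability measure $\mu_S$ on $Z^m$ to each set $S$ of $N-m$ triangles, so that the following hold.
\begin{enumerate}[(a)]
\item Each $T\in\mathcal G$ has at least $cn^2$ strips. The strips are chosen one at a time. Given all earlier choices, each is uniform in a set containing at least a $1-\eps$ fraction of the strips of $T$.
\item For all $S$ and $w$,
\[\PP(T\in\mathcal G,\ S^*=S,\ w^*=w)\le(1+\eps)^m\,\PP(T^{(m)}=S)\,\mu_S(w).\]
\item If $(w_1,\dots,w_m)$ has law $\mu_S$, then for every $i$ and every character $\chi$ of $Z$,
\[\big|\EE\big(\chi(w_i)\mid w_j,\ j\ne i\big)\big|\le4b(\chi)^\ell.\]
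Consequently, $\PP(w_i\in B\mid w_j,\ j\ne i)\le4\rho_\ell(B)$ for every $B\le Z$ of finite index.
\end{enumerate}
\end{proposition}

By the \emph{model} we mean the random pair $(S,w)$, where $S=T^{(m)}$ and $w$ has law $\mu_S$ given $S$.

\subsection{Walks in a typical graph}

A graph $\Phi$ on $A\subset[n]$ is \emph{$\zeta$-typical} if $|A|\ge(1-\zeta)n$, and for every $J\subset A$ with $1\le|J|\le3$, the number of common neighbors of $J$ is within $2\zeta n$ of $\theta^{|J|}|A|$. A \emph{walk} is a sequence $x\in A^{L+2}$ whose inner edges are in $\Phi$. We put $s_L=2(L+2)\theta^{L-1}$.

\begin{lemma}\label{walks}
For every $\ell$ there is an $L$ with the following property. Let $\eps>0$, let $\zeta$ be small in terms of $\ell$ and $\eps$, and let $\Phi$ be $\zeta$-typical. Then for every homomorphism $f:Z\to\mathbb R$ and every character $\chi$ of $Z$,
\begin{align}
\sum_{\text{walks }x}f(w(x))^2&\le(1+\eps)s_Ln^{L-1}\sum_{\sigma}f(\partial\sigma)^2,\label{eqIso}\\
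\Big|\sum_{\text{walks }x}f(w(x))^2\chi(w(x))\Big|&\le4b(\chi)^\ell\sum_{\text{walks }x}f(w(x))^2,\label{eqFourier}
\end{align}
where $\sigma$ runs over all the triangles on $[n]$.
\end{lemma}
\begin{proof}
On $A$, represent $f$ by an antisymmetric function with $\sum_{v\in A}f(u,v)=0$ for all $u\in A$. Let $\|f\|_2^2$ be the average of $f^2$ over $A^2$. Then $\sum_{\sigma\subset A}f(\partial\sigma)^2=\frac12|A|^3\|f\|_2^2$.

Let $x$ be uniform in $A^{L+2}$, and let $\omega=\prod_{i=1}^{L-1}\theta^{-1}\mathbf 1(x_ix_{i+1}\in\Phi)$. For a boundary pair $e$, let $f_e$ be the corresponding term of $f(w(x))$. We claim that
\begin{equation}\label{eqOrth}
\EE(\omega f_ef_{e'})=\big(\mathbf 1(e=e')+O_L(\sqrt\zeta)\big)\|f\|_2^2.
\end{equation}

First average over the variables with index outside $e\cup e'$. By the degree and codegree conditions, the factors of $\omega$ involving them average to $1+O_L(\zeta)$. The only exception is when two of the remaining variables are equal. If their indices lie in the same boundary pair, then $f_ef_{e'}=0$. Otherwise $2|f_ef_{e'}|\le f_e^2+f_{e'}^2$ shows that the exception contributes $O_L(\|f\|_2^2/n)$. This proves \eqref{eqOrth} for $e=e'$.

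For $e\ne e'$, each remaining factor of $\omega$ joins an index in $e\setminus e'$ to an index in $e'\setminus e$. Let $M$ be the matrix with entries $|A|^{-1}(\theta^{-1}\mathbf 1(uv\in\Phi)-1)$. The absolute row sums of $M^2$ are $O(\zeta)$, so $M$ has norm $O(\sqrt\zeta)$. Conditioning on the other variables and using the Cauchy--Schwarz inequality, we can therefore replace these factors by $1$, one at a time, with error $O(\sqrt\zeta)\|f\|_2^2$. Finally, $\EE f_ef_{e'}=0$, since $f$ has zero row sums. This proves \eqref{eqOrth}. Summing it over $e$ and $e'$ gives \eqref{eqIso}.

For \eqref{eqFourier}, let $x$ now be a uniform walk, and write $b=b(\chi)$. We may assume that $1-b\ge16\zeta$, since otherwise $4b^\ell\ge1$. Take $L=3(8j+4)$, where $j$ is chosen below. Write $f(w(x))=F_1+F_2+F_3$, where $F_r$ collects the boundary pairs of the $r$th third of the triangles. For any $r,r'$, one of the thirds contains $j$ consecutive blocks of indices $\{i-4,\dots,i+4\}$, overlapping only at their ends, on which $F_rF_{r'}$ does not depend. Condition on all the variables outside the interiors of these blocks. The blocks are then independent. We bound the conditional expectation of $\chi(w(x))$ in two ways.

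First, condition further on everything but the centers $x_i$. The expectation over the centers factorizes. Up to conjugation and a unimodular constant, the factor of a block is the average $a_i$ of $\phi(x_{i-2},v)\phi(v,x_{i+2})$ over the common neighbors $v$ of $x_{i-1}$ and $x_{i+1}$. Thus $|a_i|^2$ is the average of $\operatorname{Re}\chi$ over the quadrilaterals $(x_{i-2},v,x_{i+2},v')$, where $v,v'$ are independent common neighbors. Given the ends of the block, this quadruple takes each value in $A^4$ with probability at least $cn^{-4}$. Indeed, each of $x_{i-3},x_{i-1},x_{i+1},x_{i+3}$ can be chosen in at least $\theta^3n/2$ ways, and each complete choice has probability at least $n^{-8}$. So
\[\EE(1-|a_i|^2)\ge c(1-b-8\zeta)\ge c(1-b)/2.\]
Since the $a_i$ are independent, we get the bound $(1-c(1-b)/2)^{j/2}$.

Second, condition instead on everything but the variables $x_{i-1}$ and $x_{i+1}$ of each block. These are independent, and uniform in sets of size at least $\theta^2n/2$. The factor of a block is the average of $\phi(x_{i-1},x_{i+1})^{\pm1}$ times a unimodular function of $x_{i-1}$ and one of $x_{i+1}$. The bound on the operator norm of $\phi$ gives the bound $(2\theta^{-2}b^{1/4})^j$.

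The smaller of the two bounds is at most $b^{\kappa j}$, where $\kappa>0$ is an absolute constant. Choose $j\ge\ell/\kappa$. By \eqref{eqOrth},
\[\big|\EE f(w(x))^2\chi(w(x))\big|\le b^\ell\sum_{r,r'}\EE|F_rF_{r'}|\le3b^\ell\sum_r\EE F_r^2\le4b^\ell\,\EE f(w(x))^2.\qedhere\]
\end{proof}

\subsection{The proof of Proposition \ref{compare}}

Take $L$ from Lemma \ref{walks}, and choose constants $\eps\gg\eps'\gg\zeta\gg\zeta_0$, which may also depend on $\ell$. For a set $S$ of triangles and $A\subset[n]$, let $\Phi(S,A)$ be the graph of the free edges of $S$ inside $A$. Let $\disc(S,A)$ be the largest deviation of the number of common neighbors of $J$ in this graph from $\theta^{|J|}|A|$, over $J\subset A$ with $1\le|J|\le3$. Adding or removing a triangle changes $\disc(S,A)$ by at most $3$. From now on, $A$ ranges over the sets of size $n-\lfloor\zeta_0n\rfloor$.

Let $\mathcal G$ be the set of hypertrees $T$ such that:
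\begin{enumerate}[(i)]
\item the number of strips is between $(1-\zeta)s_LN$ and $(1+\zeta)s_LN$;
\item every set of at most $2\zeta_0n$ vertices meets at most $7\zeta_0N$ triangles of $T$;
\item $\disc(T,A)\le3\zeta_0n$ for some $A$.
\end{enumerate}

Each condition fails with probability at most $e^{-cn^2}$, as we now check. For the triangles and inner edges of a sequence of distinct vertices, the sum in Lemma \ref{local} equals $L+2$, because each boundary edge contributes $1$. So the expected number of strips is $(s_L+o(1))N$. One triangle changes this number by at most $18L$, and (i) follows from Lemma \ref{conc}. Condition (ii) follows from the same lemma and a union bound over $2^n$ sets.

For (iii), call a set $J$ of one to three vertices bad if its number of common neighbors in $\Phi(T,[n])$ differs from $\theta^{|J|}n$ by more than $\zeta_0n$. By Lemma \ref{local} and \eqref{eqContain}, this number has mean $(\theta^{|J|}+o(1))n$. Suppose that there are at least $\zeta_0n/3$ disjoint bad sets. At least half of them deviate in the same direction. The sum of their counts then deviates from its mean by at least $\zeta_0^2n^2/7$, and one triangle changes this sum by at most $6$. There are only $\exp(O(n\log n))$ families of disjoint sets, so Lemma \ref{conc} applies. If there are fewer disjoint bad sets, we choose $A$ disjoint from a maximal family of them, and (iii) holds.

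We need to select $A$ in a way which is hardly affected by a surgery. For this we use the exponential mechanism of McSherry and Talwar \cite{MT}. Let $\pi_S$ be the probability measure with $\pi_S(A)$ proportional to $e^{-\zeta\disc(S,A)}$. For $T\in\mathcal G$, condition (iii) gives
\[\pi_T(\disc(T,A)>\zeta n)\le\binom n{\lfloor\zeta_0n\rfloor}e^{-\zeta(\zeta-3\zeta_0)n}=o(1).\]
A surgery changes at most $2Lm$ triangles, so $\pi_T(A)\le e^{12\zeta Lm}\pi_{S^*}(A)$.

The random surgery is the following. Sample $A$ from $\pi_T$ conditioned on $\disc(T,A)\le\zeta n$. Choose $x^1,\dots,x^m$ in turn, each uniformly among the strips which lie in $A$ and are vertex disjoint from the earlier ones. Then choose the third vertices of the new triangles independently and uniformly outside the strips. By (ii), at most $42L\zeta_0N$ strips are excluded at any step. This proves (a). Moreover, $\Phi(S^*,A)$ is $\zeta$-typical, and the $x^i$ are walks in it.

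By Lemma \ref{surgery}, $|H_1(T)|=|\det(S^*,w^*)|$. So the probability that $T\in\mathcal G$ and the procedure yields given values $S,A,x^1,\dots,x^m$ is at most
\begin{equation}\label{eqMass}
\Big(\frac{1+\eps'}{s_LNn^{L-1}}\Big)^m\,\pi_S(A)\,n^{-\binom{n-2}2}\det\big(S,w(x^1),\dots,w(x^m)\big)^2.
\end{equation}
Fix $S$. Regard \eqref{eqMass} as a measure on all tuples $(A,x^1,\dots,x^m)$ such that $\Phi(S,A)$ is $\zeta$-typical and the $x^i$ are walks in it. The determinant is linear in each $w(x^i)$. Applying \eqref{eqIso} $m$ times, with $\eps'$ in place of $\eps$, we see that the total mass is at most
\[\frac{(1+\eps')^{2m}}{N^m}\,n^{-\binom{n-2}2}\sum_{\sigma_1,\dots,\sigma_m}\det(S,\partial\sigma_1,\dots,\partial\sigma_m)^2=\frac{(1+\eps')^{2m}\,m!}{N^m}\,\PP(S\subset T).\]
Since $\PP(S\subset T)=\binom Nm\PP(T^{(m)}=S)$, this is at most $(1+\eps)^m\PP(T^{(m)}=S)$.

Let $\mu_S$ be the law of $(w(x^1),\dots,w(x^m))$ under the normalized measure. Then (b) holds. Given $A$ and the other walks, the probability of $x^i$ is proportional to $f(w(x^i))^2$ for some homomorphism $f:Z\to\mathbb R$. So (c) follows from \eqref{eqFourier}. If the total mass is zero, we let $\mu_S$ be the law of $m$ independent copies of $\xi^{(\ell)}$. \qed

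\section{The proof of Theorem \ref{thmLarge}}

\subsection{An exponential tail for the rank}

Let $X(T)$ be the maximum of $X_p(T)$ over all odd primes.

\begin{lemma}\label{tail}
There is an absolute constant $\lambda>0$ such that for all $r$ and every odd prime $p$,
\[\PP(X_p(T)\ge r)\le Ce^{-\lambda r}\qquad\text{and}\qquad\PP(X(T)\ge r)\le Cn^2e^{-\lambda r}.\]
\end{lemma}
\begin{proof}
Put $C_0=5/\eps_0$. By Lemma \ref{cycles}(b) and Proposition \ref{cocycles}, we can fix $0<\lambda\le1/2$ such that $\EE e^{\lambda U_1}$ and $\EE e^{\lambda C_0U_2}$ are bounded. Let $\psi(0)=0$, and $\psi(r)=e^{\lambda r}$ for $r\ge1$. Let $\mathcal P$ be any set of odd primes, let $N'=\min(|\mathcal P|,N)$, and define
\[M_0=\EE\sum_{p\in\mathcal P}\psi(X_p(T)),\qquad M_1=\EE\sum_{p\in\mathcal P}\psi(X_p(T^{(1)})).\]
Each sum has at most $N'$ non-zero terms. It is enough to prove that $M_0\le CN'$.

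If $T$ has an $\FF_p$-cycle with more than $\delta n^2$ triangles, then deleting a random triangle lowers $X_p$ with probability at least $\delta$. Otherwise $X_p(T)\le U_1$. So with $\gamma=\delta(1-e^{-\lambda})$,
\begin{equation}\label{eqDown}
M_1\le(1-\gamma)M_0+CN'.
\end{equation}

Choose $\eps>0$ with $(1+\eps)(1+24\eps)(1-\gamma)\le1-\gamma/2$. Choose $d\ge2$ with $3^{-d}\le\eps/2$, and take $\ell\ge\ell_0(\alpha,2/\eps,1)$. Apply Proposition \ref{compare} with $m=1$. Call $(T,p)$ \emph{regular} if $T\in\mathcal G$ and $X_p(T)\ge C_0U_2+d$.

The other pairs contribute at most $CN'$ to $M_0$. For $T\in\mathcal G$, this follows from the choice of $\lambda$. For $T\notin\mathcal G$, note that $X_p(T)\le n^2/\log p$. Using this for large primes and Lemma \ref{apriori} for the others, we get $\EE e^{2\lambda X(T)}=\exp(o(n^2))$. So $\EE\big(e^{\lambda X(T)}\mathbf 1(T\notin\mathcal G)\big)=o(1)$ by the Cauchy--Schwarz inequality.

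Let $(T,p)$ be regular. Then $U_2\le\eps_0n^2/2$, so the elements of $\Hom(H_1(T),\FF_p)$ of weight at most $\eps_0n^2/2$ form a subspace $V_0$. By \eqref{eqWeight} and averaging over $V_0$, the union of the sets $D_\varphi$ with $\varphi\in V_0$ has at most $\frac32nU_2$ triangles. Some vertex lies in at most $5U_2$ of them, and $\varphi$ is determined by its values on the triangles through that vertex. Thus $\dim V_0\le5U_2$. A complement of $V_0$ has dimension at least $d$, and by \eqref{eqNorm} its non-trivial characters satisfy $\|\chi\|\ge\alpha$. Applying Lemma \ref{halasz} to their common kernel, we get $\rho_\ell(B_p(T))\le\eps$.

After the surgery, $X_p(T)=X_p(S^*)+\mathbf 1(w^*\in B_p(S^*))$. If $w^*\in B_p(S^*)$, then $\rho_\ell(B_p(S^*))\le3\eps$ by \eqref{eqRho}. Since $X_p(S^*)\ge1$ and $e^\lambda\le2$,
\[\psi(X_p(T))\le\psi(X_p(S^*))\Big(1+2\cdot\mathbf 1\big(w^*\in B_p(S^*),\ \rho_\ell(B_p(S^*))\le3\eps\big)\Big).\]
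By Proposition \ref{compare}(b) and (c), the regular pairs contribute at most $(1+\eps)(1+24\eps)M_1$ to $M_0$. With \eqref{eqDown}, we get $M_0\le(1-\gamma/2)M_0+CN'$.
\end{proof}

\subsection{Long chains meet many strips}

A \emph{long chain} is a $2$-chain $z$ over $\FF_p$, for some odd prime $p$, such that $|z|\ge\delta n^2/2$ and $|\partial z|\le\log^2n$. It \emph{meets} a strip if its support contains a triangle of the strip.

\begin{lemma}\label{meet}
There is an absolute constant $0<\delta'<1/4$ such that for every fixed $\ell$ and $L=L(\ell)$, with high probability, every long chain on $T$ meets at least a $\delta'$ fraction of the strips of $T$.
\end{lemma}

It will be essential that $\delta'$ does not depend on $\ell$.

\begin{proof}
Let $m=2\lfloor\frac12\log^4n\rfloor$. We first prove that for an absolute constant $c_1>0$,
\begin{equation}\label{eqNoLong}
\PP(\text{there is a long chain on }T^{(m)})\le e^{-c_1m}.
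\end{equation}
By Lemma \ref{tail}, we may fix a $T$ with $X(T)\le\delta m/10$. We may also fix a set $E$ of at most $\log^2n$ edges containing the support of $\partial z$, as there are only $e^{o(m)}$ such sets.

Over $\QQ$ or over one field $\FF_p$ with $p$ odd, consider the chains with boundary in $E$ which are supported on the triangles not yet deleted. Initially, they form a space of dimension at most $X(T)+|E|\le\delta m/8$. While this space contains a chain with at least $\delta n^2/2$ triangles, each deletion lowers its dimension with probability at least $\delta$. By Chernoff's bound, such a chain survives $m/2$ deletions with probability at most $e^{-\delta m/16}$.

Apply this over $\QQ$ to the first $m/2$ deletions. If no such rational chain survives, then the union of the supports of the vectors in the rational kernel of $I[E^c,T^{(m/2)}]$ has size less than $\delta n^2/2$, since it is the support of a generic vector. For all but at most $N$ primes, this matrix has the same rank over $\FF_p$ as over $\QQ$. For those primes, its kernel is the reduction of the integral kernel, and contains no long chain. For each of the remaining odd primes, use the last $m/2$ deletions. This proves \eqref{eqNoLong}.

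Now apply Proposition \ref{compare} with $\eps=\delta'$. Suppose that a long chain on $T\in\mathcal G$ meets less than a $\delta'$ fraction of the strips. By (a), it is supported on $S^*$ with probability at least $(1-2\delta')^m$. By (b) and \eqref{eqNoLong}, the probability of such a $T$ is at most $(1-2\delta')^{-m}(1+\delta')^me^{-c_1m}$. This tends to $0$ if $\delta'$ is small in terms of $c_1$.
\end{proof}

\subsection{Swapping}

\begin{proposition}\label{swap}
There is an $\ell\ge7$ such that with high probability, for all odd primes $p$,
\[\rho_\ell(B_p(T))\le2p^{-X_p(T)}+n^{-3}.\]
\end{proposition}
\begin{proof}
Let $h=\lceil\log n\rceil$. By Lemma \ref{tail}, there is an absolute constant $C_1$ such that $X(T)+h\le C_1h$ with high probability. Put $C_2=\lceil8C_1/\delta'\rceil$ and $m=C_2h$. Choose $K$ large in terms of $C_2$, and then $\ell\ge\max(7,\ell_0(\alpha,K,7))$. Apply Proposition \ref{compare} with this $\ell$ and $\eps=\delta'/2$.

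We define a function $\mathcal N(S,w)$. Let $\xi=(\xi_1,\dots,\xi_h)$ be independent copies of $\xi^{(7)}$. Let $J\subset[m]$ have size $m-h$, let $p$ be a prime, and put $B'=B_p(S,\xi,w_J)$. Call $(J,p)$ \emph{successful} if
\begin{enumerate}[(i)]
\item $\det(S,\xi,w_J)$ is a non-zero multiple of $p$;
\item $\rho_\ell(B')\le\frac{18}K\rho_7(B')$;
\item $w_i\in B'$ for all $i\notin J$.
\end{enumerate}
Let $\mathcal N(S,w)$ be the expectation, over $\xi$, of the sum of $\rho_7(B')^{-h}$ over the successful pairs.

First consider the model. Given $S$, $\xi$, $J$ and $w_J$, Hadamard's inequality shows that at most $n^2$ primes satisfy (i). For each of them, Proposition \ref{compare}(c) shows that (iii) has conditional probability at most $(4\rho_\ell(B'))^h$. So by (ii), the expectation of $\mathcal N$ in the model is at most $2^mn^2(72/K)^h$. By Proposition \ref{compare}(b),
\begin{equation}\label{eqUpper}
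\EE\big(\mathbf 1(T\in\mathcal G)\,\mathcal N(S^*,w^*)\big)\le4^mn^2(72/K)^h.
\end{equation}

Now fix a tame $T\in\mathcal G$ which satisfies \eqref{eqSpread}, the conclusion of Lemma \ref{meet}, and $X(T)+h\le C_1h$. Suppose that the inequality of the proposition fails at $p$. We claim that
\begin{equation}\label{eqLower}
\EE\big(\mathcal N(S^*,w^*)\mid T\big)\ge\tfrac12\,3^{-h}.
\end{equation}
By \eqref{eqUpper}, the probability of such a $T$ is then at most $2n^2(216\cdot4^{C_2}/K)^h$. This tends to $0$ for large $K$, so it remains to prove \eqref{eqLower}.

Write $B=B_p(T)$ and $B^*=B_p(S^*,w^*)$. The failure at $p$ implies $X_p(T)\ge1$ and $\rho_7(B)\ge\rho_\ell(B)>n^{-3}$. By Lemma \ref{halasz}, it also implies $\rho_\ell(B)\le\frac2K\rho_7(B)$. By \eqref{eqRho}, replacing $B$ by $B^*$ changes $\rho_7$ and $\rho_\ell$ by a factor of at most $3$. So $B^*$ satisfies (ii).

Condition $\xi_1,\dots,\xi_h$ to lie in $B$. This event has probability $\rho_7(B)^h$. The relations modulo $p$ form a space of dimension $X_p(T)+h\le C_1h$. By Lemma \ref{relations}, with probability $1-o(1)$, the chain $z$ of every non-zero relation is long. Now choose the strips, independently of $\xi$. While some non-zero relation avoids the strips chosen so far, the next strip meets it with probability at least $\delta'/2$. This lowers the dimension of the space of such relations. By the choice of $m$, with probability $1-o(1)$ no non-zero relation avoids all the strips. By Proposition \ref{compare}(a), the probability that some $\xi_i$ uses an inner edge of a chosen strip is $O(mh/n^2)$.

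So with probability at least $1/2$, the $\xi_i$ lie in $B^*$, and together with the boundaries of the triangles of $S^*$ they are linearly independent modulo $p$. Here we used that each added triangle has its own inner edge. Extend this family by some of the $w_i^*$ to a basis of $B^*/pZ$. The extended family is independent over $\QQ$. Since $\det(S^*,w^*)\ne0$, we can extend it by further $w_i^*$ to a basis of $Z\otimes\QQ$. Let $J$ be the set of indices used. Then $|J|=m-h$ and $B'=B^*\ne Z$, so $(J,p)$ is successful. As $\rho_7(B^*)\le3\rho_7(B)$, we obtain \eqref{eqLower}.
\end{proof}

\subsection{Resampling one strip}

Take $\ell$ from Proposition \ref{swap}, and apply Proposition \ref{compare} with $m=1$ and $\eps=\delta'/2$. Let $\mathcal B$ be the event that $T\in\mathcal G$ is tame, the conclusions of Lemma \ref{meet} and Proposition \ref{swap} hold, and $X_p(T)\ge2$ for some $p>M$. It is enough to bound $\PP(\mathcal B)$.

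Call a prime $p>M$ \emph{dangerous} for a set $S$ of $N-1$ triangles if
\[X_p(S)\ge1\qquad\text{and}\qquad\rho_\ell(B_p(S))\le4p^{-2}+3n^{-3}.\]

On $\mathcal B$, take $p>M$ with $X_p(T)\ge2$, and a non-zero $\FF_p$-cycle $z$ on $T$. It is a long chain, since $T$ is tame. So it meets the chosen strip with probability at least $\delta'/2$. In that case, the restriction of $z$ to the strip is a non-zero multiple of the alternating sum of its triangles, because the inner edges have degree two. Thus $w^*\in B_p(S^*)$. Moreover, $X_p(S^*)=X_p(T)-1\ge1$, and \eqref{eqRho} shows that $p$ is dangerous for $S^*$.

In the model, the triangles of $S$ have independent boundaries over $\QQ$. So at most $N$ primes are dangerous for $S$. Proposition \ref{compare}(b) and (c) give
\[\frac{\delta'}2\,\PP(\mathcal B)\le(1+\eps)\cdot4\Big(\sum_{p>M}4p^{-2}+3Nn^{-3}\Big)\le\frac CM+\frac Cn.\]
This proves Theorem \ref{thmLarge}. \qed

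\section{The proof of Theorem \ref{thmSmall}}

Fix an odd integer $a>1$. It is enough to prove that $H_1(T)\otimes\ZZ/a\ZZ$ converges in distribution to $\bigoplus_{p\mid a}Y_p\otimes\ZZ/a\ZZ$. Indeed, if $G$ is a group killed by $p^e$, then a finite abelian $p$-group is isomorphic to $G$ if and only if its reduction modulo $p^{e+1}$ is. We use the theorem of Friedman and Washington \cite{FW}: the cokernel of a uniform $r\times r$ matrix over $\ZZ/p^e\ZZ$ converges in distribution to $Y_p\otimes\ZZ/p^e\ZZ$ as $r\to\infty$.

Let $\eps>0$. Call a set $S$ of triangles \emph{good} if $X_p(S)=0$ and $\rho_7(B_p(S))\le\eps$ for all $p\mid a$.

\begin{lemma}
There is a constant $m=m(a,\eps)$ such that $T^{(m)}$ is good with probability at least $1-\eps$ for all large $n$.
\end{lemma}
\begin{proof}
Let $\xi$ be an independent copy of $\xi^{(7)}$, and let $p\mid a$. The relations modulo $p$ for $\xi$ form a space of dimension at most $X_p(T)+1$, which is tight by Lemma \ref{tail}. By Lemma \ref{relations} with $B=Z$, with high probability every non-zero relation has $|z|\ge\delta n^2/2$. While one survives, each deletion lowers the dimension with probability at least $\delta$. So for large $m$ and then large $n$, the probability that a non-zero relation survives is as small as we wish. If none survives, then $X_p(T^{(m)})=0$ and $\xi\notin B_p(T^{(m)})$. Since $\EE\rho_7(B_p(T^{(m)}))=\PP(\xi\in B_p(T^{(m)}))$, Markov's inequality finishes the proof.
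\end{proof}

Fix this $m$, and a good $S$ with $N-m$ triangles. Then $V=H_1(S)\otimes\ZZ/a\ZZ$ is isomorphic to $(\ZZ/a\ZZ)^m$. Its dual $\widehat V$ has $a^m$ elements. So there is a $t\in[2^{-a^m-1}\alpha,\alpha/2]$ such that no $\chi\in\widehat V$ has $t<\|\chi\|\le2t$. As $\|\cdot\|$ is subadditive, $D=\{\chi\in\widehat V:\|\chi\|\le t\}$ is a subgroup. Let $d_p$ be its $p$-rank. On $D$ we have $b(\chi)\ge1/2$, and therefore
\begin{equation}\label{eqCodim}
2^{-7}p^{d_p-m}\le\rho_7(B_p(S))\le\eps\qquad\text{for all }p\mid a.
\end{equation}
By the Smith normal form, $D$ is contained in a direct summand $D'$ of $\widehat V$ which has the same elements of prime order as $D$. Let $V'\le V$ be the annihilator of $D'$. It is a direct summand of $V$ of $p$-rank $m-d_p$.

For $\chi\notin D'$, we have $b(\chi)\le1-(1-\cos(2\pi/a))t$. So we can choose $\ell$, depending only on $a$, $m$ and $\eps$, such that $4b(\chi)^\ell\le\eps a^{-m^2}$ for all these $\chi$. Apply Proposition \ref{compare} with this $\ell$, and with an error parameter $\eps'$ satisfying $(1+\eps')^m\le1+\eps$. By (b), the law of $(S^*,w^*)$ is within $\eps+o(1)$ of the model in total variation.

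Let $w$ have law $\mu_S$, and view it in $V^m$. Let $u$ be independent and uniform in $(V')^m$. The laws of $w$ and $w+u$ have the same Fourier coefficients on $(D')^m$. The other coefficients are zero for $w+u$, and by Proposition \ref{compare}(c) they are at most $\eps a^{-m^2}$ for $w$. So the two laws are within $\eps$ in total variation.

Let $\mathcal E$ be the event that $S$ is good and $w_1,\dots,w_m$ generate $V/V'$. If $S$ is good and $\mathcal E$ fails, then some element of $D'$ of prime order is trivial on all the $w_i$. This character lies in $D$. For the pair $(S^*,w^*)$, that contradicts \eqref{eqSpread}, by Lemma \ref{surgery}. Hence $\mathcal E$ has probability at least $1-C\eps-o(1)$ in the model.

Fix $(S,w)$ in $\mathcal E$, and consider the matrix with columns $w_i+u_i$. Work over $\ZZ/p^e\ZZ$, where $p^e$ exactly divides $a$. Column operations depending only on $S$ and $w$ bring its $V/V'$-component to the form $(\Id_{d_p},0)$. They leave its $V'$-component uniform. So its cokernel is the cokernel of a uniform square matrix of size $m-d_p$, and these matrices are independent for different $p$. By \eqref{eqCodim}, their sizes tend to infinity uniformly as $\eps\to0$.

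By Lemma \ref{surgery}, $H_1(T)\otimes\ZZ/a\ZZ$ is the quotient of $H_1(S^*)\otimes\ZZ/a\ZZ$ by $w^*$. We have shown that its law is within $C\eps+o(1)$ of a mixture of the laws of these random cokernels. Letting $n\to\infty$ and then $\eps\to0$ proves Theorem \ref{thmSmall}. Theorems \ref{thmGeneral} and \ref{thmMain} follow, as explained in the Introduction.~\qed

\section{Open questions}

Our results are about dimension two. The step which depends most on the dimension is Proposition~\ref{cocycles}, where we used that a cocycle induces just a partition on the link of a vertex.

\begin{problem}
Does Theorem \ref{thmLarge} hold for $H_{k-1}$ of a $k$-dimensional determinantal hypertree when $k\ge3$? Does it hold for the uniform measure on hypertrees?
\end{problem}

Theorem \ref{thmGeneral} does not distinguish between different cyclic groups at large primes.

\begin{problem}
Is the odd part of $|H_1(T_n)|$ squarefree with probability tending to $\prod_{p\ge3}\prod_{i\ge2}(1-p^{-i})$?
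\end{problem}

Strips exist because many edges of $T_n$ have degree two. A regular model has no such pieces.

\begin{problem}
Is there an analogue of Theorem \ref{thmLarge} for the sandpile group of a random $3$-regular graph?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{ALLM} L. Aronshtam, N. Linial, T. {\L}uczak and R. Meshulam. Collapsibility and vanishing of top homology in random simplicial complexes. \emph{Discrete Comput. Geom.} 49, 2013.

\bibitem{CL} H. Cohen and H. W. Lenstra, Jr. Heuristics on class groups of number fields. In \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984.

\bibitem{FW} E. Friedman and L. C. Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Quebec, 1987)}, de Gruyter, 1989.

\bibitem{Halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8, 1977.

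\bibitem{Jung} J. Jung. Cohen--Lenstra statistics for determinantal $2$-hypertrees. arXiv:2612.16909.

\bibitem{KLNP} M. Kahle, F.~H. Lutz, A. Newman and K. Parsons. Cohen--Lenstra heuristics for torsion in homology of random complexes. \emph{Exp. Math.} 29, 2020.

\bibitem{KN} M. Kahle and A. Newman. Topology and geometry of random $2$-dimensional hypertrees. \emph{Discrete Comput. Geom.} 67, 2022.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8, 1995.

\bibitem{Kalai} G. Kalai. Enumeration of $\QQ$-acyclic simplicial complexes. \emph{Israel J. Math.} 45, 1983.

\bibitem{KW} D. J. Kleitman and D. B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 4, 1991.

\bibitem{Lyons03} R. Lyons. Determinantal probability measures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98, 2003.

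\bibitem{Lyons09} R. Lyons. Random complexes and $\ell^2$-Betti numbers. \emph{J. Topol. Anal.} 1, 2009.

\bibitem{Maples} K. Maples. Singularity of random matrices over finite fields. arXiv:1012.2372.

\bibitem{MT} F. McSherry and K. Talwar. Mechanism design via differential privacy. In \emph{Proc. 48th IEEE Symposium on Foundations of Computer Science}, 2007.

\bibitem{Msand} A. M\'esz\'aros. The distribution of sandpile groups of random regular graphs. \emph{Trans. Amer. Math. Soc.} 373, 2020.

\bibitem{Mlocal} A. M\'esz\'aros. The local weak limit of $k$-dimensional hypertrees. arXiv:2101.11504.

\bibitem{M2} A. M\'esz\'aros. The $2$-torsion of determinantal hypertrees is not Cohen--Lenstra. arXiv:2404.02308.

\bibitem{Mgrowth} A. M\'esz\'aros. The homology torsion growth of determinantal hypertrees. arXiv:2506.14694.

\bibitem{Mdense} A. M\'esz\'aros. Using dense graph limit theory to count cocycles of random simplicial complexes. arXiv:2509.06559.

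\bibitem{Msmall} A. M\'esz\'aros. Cocycles of determinantal hypertrees with small support. arXiv:2608.22255.

\bibitem{NW} H. H. Nguyen and M. M. Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.} 228, 2022.

\bibitem{PemPer} R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem{TV} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Wood} M. M. Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{Amer. J. Math.} 141, 2019.

\end{thebibliography}

\end{document}
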